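# When Does Price Competition Prevent Lock-In? Learning, Outside Options, and the Number of Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm whose product improves with use can subsidize early buyers and recover the cost later. A long-standing argument holds that this ability keeps markets from locking in to an inferior technology. We determine the worst-case efficiency of such competition for every number of firms. In our model, firms with arbitrary finite learning curves set prices for a sequence of short-lived buyers who have an outside option. There are three findings. First, identical firms always reach the first best. Second, two asymmetric firms achieve at least 77.0% of first-best welfare, and we identify the exact constant. Their loss per period is at most half the amount by which a new product initially falls short of the outside option. Third, no positive guarantee survives with three or more firms. We construct a market in which whichever firm sells first hands the advantage to a rival. In every equilibrium no firm ever sells, although any two of the three would deliver almost the first best. This *standoff* persists under small changes in the learning curves and under slight product differentiation.

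## 1. Introduction

Many products get better as they are sold. Aircraft become cheaper to build as output accumulates, and AI services improve with feedback from their users. Today's buyer ignores the benefit that her purchase confers on later buyers, so a market can settle on a technology with a good start and a poor future (Arthur 1989).

The standard reply is that technologies have owners. The owner of a superior technology has the most to gain from establishing it and should be able to outbid its rivals for early buyers (Liebowitz and Margolis 1994). Formal work supports this view. Hagiu and Wright (2023) obtain an efficient outcome in a duopoly with data-enabled learning. Besanko et al. (2019) ask how efficient dynamic competition is and find small losses in a learning-by-doing duopoly. To our knowledge, it has remained open whether any such guarantee holds for general learning curves and any number of firms when buyers are short-lived. We divide the problem into three questions.

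**First**, *can short-lived buyers alone cause inefficient lock-in?* **Second**, *how much can a duopoly lose when a new product starts out worse than the existing alternative?* **Third**, *does the duopoly guarantee extend to more firms?*

The answer to the first question is no. Any number of firms with a common learning curve reach the first best.

For the second, suppose a new product initially falls short of the outside option by at most $L$. If equilibrium improves on the outside option by $g$ per period, the first best improves on it by at most the logarithmic mean of $g$ and $g+L$. This frontier is exact and yields a worst-case welfare ratio of about $0.7702$.

The answer to the third question is that the guarantee disappears. With three firms, a sale can help one rival by weakening the other. These effects can form a cycle in which nobody is willing to go first. An arbitrarily poor outside option then keeps the market forever.

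Section 2 discusses related work, and Section 3 presents the model. Section 4 characterizes equilibrium. Sections 5 and 6 treat two and three firms, and Section 7 concludes. Appendix A examines robustness, and Appendix B contains the proofs.

## 2. Literature Review

Our question comes from the literature on technology adoption under increasing returns, surveyed by Farrell and Klemperer (2007). Katz and Shapiro (1986) show in a two-period model with network externalities that sponsors can favor the wrong technology. In our model, a technology improves only through its own sales, and buyers face no coordination problem.

The closest result is the duopoly efficiency theorem of Hagiu and Wright (2023). The recursion in Section 4 is a many-firm version of their backward induction. We recover efficiency when neither firm starts below the outside option and measure its failure otherwise. Bergemann and Välimäki (2006) show that an efficient equilibrium exists with many sellers and a single long-lived buyer. Our three-firm result shows that even approximate efficiency fails when that buyer is replaced by a sequence of buyers.

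A second stream builds on the learning-curve duopoly of Cabral and Riordan (1994). It adds forgetting (Besanko et al. 2010), welfare analysis with entry and exit (Besanko et al. 2019), strategic buyers (Sweeting et al. 2022), and bargaining (Deng et al. 2026). These studies rely largely on computation for parametric learning curves. We omit those features and obtain exact bounds over all finite learning curves.

Our game is also a sequential auction (Gale and Stegeman 2001). Worst-case losses in such auctions are studied by Paes Leme et al. (2012), Feldman et al. (2013), and Ahunbay and Vetta (2020). Their examples use heterogeneous items or valuations without increasing returns. That externalities among bidders can delay trade is known from Jehiel and Moldovanu (1995), and reluctance to move first is familiar from three-person duels (Kilgour and Brams 1997). Here the externalities arise from individual learning curves alone.

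## 3. Model Setup

### 3.1 Players and Timing

There are $n$ firms with discount factor $\delta\in(0,1)$. Write $\varepsilon=1-\delta$ and $z^+=\max\{z,0\}$. We multiply all payoffs by $\varepsilon$, so that values are per-period averages.

A firm $k$ that has made $x_k$ sales creates surplus $r_k(x_k)\ge0$ on its next sale. Surplus is willingness to pay minus cost, so learning may affect either. The curve $r_k$ is nondecreasing and eventually constant. Let $m_k$ be the first index from which it is constant, and call the firm *mature* when $x_k=m_k$. The state is $x\in\prod_k\{0,\dots,m_k\}$, and play starts at $x=0$.

One new buyer arrives each period. She has an outside option, indexed by $0$, with surplus $w\ge0$. Firms set unrestricted prices simultaneously. Firm $k$'s *bid* $p_k$ is $\varepsilon$ times the surplus its price leaves to the buyer, so a sale earns it $\varepsilon r_k(x_k)-p_k$. The outside option bids $p_0=\varepsilon w$. The buyer takes a highest bid, and her tie-breaking rule, which may be random, is part of the equilibrium.

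Let $x^l$ be the state after option $l$ is chosen. Thus $x^l=x$ if $l=0$ or if firm $l$ is mature.

### 3.2 Equilibrium

Let $v_k(x)$ be firm $k$'s value, and define the *reservation bids*
$$B_k(x)=\varepsilon r_k(x_k)+\delta v_k(x^k),\qquad B_0=\varepsilon w .$$
An *equilibrium* is a stationary Markov perfect equilibrium with pure bids in which $p_k\le B_k$. This restriction excludes offers that would leave a firm with a negative total payoff if accepted. It is weaker than the cautiousness requirement of Bergemann and Välimäki (1996), under which a losing firm is indifferent to having its offer accepted.

Fix a state. Let $p$ be the highest bid and $\lambda_l$ the probability that option $l$ is chosen. Firm $k$ receives $\pi_k(k)=B_k-p$ if it sells and $\pi_k(l)=\delta v_k(x^l)$ if $l\ne k$ is chosen. Every equilibrium satisfies, for each firm $k$ and option $l$:

- **(E1)** $v_k(x)=\sum_l\lambda_l\pi_k(l)$.
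- **(E2)** $v_k(x)\ge\max\{0,B_k-p\}$.
- **(E3)** $\lambda_l>0$ implies $p\le B_l$.
- **(E4)** $B_0\le p\le\max_{l\ne k}B_l$.

Maxima over options include $l=0$. Condition (E2) holds because a firm can stay out forever or bid slightly above $p$. If the upper bound in (E4) failed, firm $k$ would be the only highest bidder and could profitably lower its bid.

### 3.3 Welfare

Let $W$ be the average discounted surplus in equilibrium. Buying from firm $k$ forever yields
$$y_k(x_k)=\varepsilon\sum_{t\ge0}\delta^t r_k(x_k+t)\ \ge\ r_k(x_k).$$
Put $y_0=r_0=w$ and $Y(x)=\max_l y_l(x_l)$. Since $\varepsilon r_l+\delta Y(x^l)\le Y(x)$ for every $l$, no policy beats staying with the best single option. First-best welfare is therefore $W^*=Y(0)$.

Let $\rho_n$ be the infimum of $W/W^*$ over all equilibria of all $n$-firm markets with $W^*>0$.

## 4. Equilibrium Analysis of Dynamic Pricing

If a firm that loses a sale expects nothing afterward, each period is an ordinary auction, and values satisfy
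$$v_k(x)=\Big(B_k(x)-\max_{l\ne k}B_l(x)\Big)^+. \tag{1}$$
Denote the right-hand side by $(Tv)_k(x)$. Let $R_k(x)=\max_{l\ne k}r_l(x_l)$ be the best current alternative to firm $k$, including the outside option.

**Lemma 1.**

(a) **Unique solution.** *Equation (1) has exactly one solution. At each state, at most one firm has positive value.*

(b) **Invariance.** *Every nonempty compact convex set that $T$ maps into itself contains the solution.*

(c) **Profit cap.** *One such set is $\mathcal C=\{v:\ 0\le v_k\le(y_k-R_k)^+\text{ for all }k\}$.*

With three firms, a loser may benefit from a rival's sale, so (1) need not describe equilibrium. It does so when no such benefit comes from a rival that is already as good as the outside option.

**Lemma 2.** *Suppose the solution $v$ of (1) satisfies*
$$v_k(x^l)\le v_k(x)\quad\text{for all states }x\text{ and firms }k\ne l\text{ with }r_l(x_l)\ge w. \tag{M}$$
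*Then an equilibrium exists. Every solution of (E1)–(E4) has values $v$ and chooses only options with a highest reservation bid.*

**Proposition 1.** *If all firms have the same learning curve, an equilibrium exists and every equilibrium has $W=W^*$. In particular, $\rho_1=1$.*

Short-lived buyers are thus not enough to cause a loss. Firms must also differ in how they learn.

## 5. The Welfare Loss in Duopoly

### 5.1 Who Wins the Market

With two firms, experience helps its owner and hurts the rival.

**Lemma 3.** *Let $n=2$.*

(a) **Monotonicity.** *Each $v_k$ is nondecreasing in own experience and nonincreasing in the rival's. Hence (M) holds.*

(b) **Lock-in.** *An immature firm that sells in equilibrium makes every later sale. Consequently, $W$ is a weighted average of $y_l(0)$ over the options chosen with positive probability at the initial state.*

It remains to determine how inferior the winner can be. Define the *start-up gap* $L=(w-\min_k r_k(0))^+$. For $y>0$, let $z_0=y$ and $z_{t+1}=(z_t+\varepsilon L)/\delta$, and set
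$$J(y)=\sum_{t\ge0}\frac{\varepsilon}{z_t},\qquad \varphi(y)=yJ(y).$$
The next lemma measures surplus net of the outside option. Subtracting $w$ from all surpluses leaves (1) unchanged.

**Lemma 4.** *Let $n=2$, and normalize so that $w=0$ and $r_k\ge-L$. At every state with $y_1>0$, put $G=(y_1-\varphi(y_1)y_2)/\varepsilon$. Then*
$$v_1\le G^+,\qquad v_2\ge\min\{-G,\ y_2-r_1^+\}. \tag{2}$$

The proof is a comparison argument of the kind used for monotone difference schemes (Crandall and Majda 1980). It shows that firm 2 wins whenever $y_2>1/J(y_1)$, whatever the shapes of the two curves.

### 5.2 Welfare Analysis

For $g,L>0$, let
$$\Lambda(g)=\frac{L}{\ln(1+L/g)},$$
the logarithmic mean of $g$ and $g+L$. Set $\Lambda(0)=0$, and set $\Lambda(g)=g$ when $L=0$.

**Proposition 2.** *Let $n=2$.*

(a) **Guarantee.** *For every $\delta$, every equilibrium satisfies $W\ge w$ and*
$$W^*-w\le\Lambda(W-w).$$
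*In particular, $W^*-W\le L/2$.*

(b) **Tightness.** *Let $w=L>0$ and $0<g<g'<\Lambda(g)$. There is a sequence of markets along which, in every equilibrium, $W-w\to g$ and $W^*-w\to g'$.*

(c) **Worst-case ratio.**
$$\rho_2=\min_{s>0}\frac{s}{(1+s)(1-e^{-s})}\approx0.7702 .$$

The loss arises because the outside option affects the two firms unequally. The eventual winner is paid its advantage over the buyer's best alternative. If firm 1 starts below the outside option, firm 2 cannot collect its full advantage over firm 1. Firm 1 may face no such limit, and can then outbid a better technology.

## 6. Three Firms and the Standoff

### 6.1 The Market

Consider three firms that all eventually reach surplus 6.

**Table 1. Learning Curves**

| Firm | Sales at surplus 0 | Further sales at surplus 5 | Surplus thereafter |
|---|---|---|---|
| 1 | 8 | 0 | 6 |
| 2 | 5 | 11 | 6 |
| 3 | 3 | 39 | 6 |

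The outside option $w$ is small and positive, and firms are patient. Current surplus then has little effect on reservation bids, and a contest between two firms reduces to the following race. Recursions of this type are standard in two-bidder sequential auctions.

**Lemma 5.** *Let $f_1(0,j)=\alpha_j\ge0$ and $f_2(i,0)=\beta_i\ge0$. For $i,j\ge1$, let*
$$f_1(i,j)=\big(f_1(i-1,j)-f_2(i,j-1)\big)^+,\qquad f_2(i,j)=\big(f_2(i,j-1)-f_1(i-1,j)\big)^+.$$
*Put $\Delta=(\alpha_1+\dots+\alpha_j)-(\beta_1+\dots+\beta_i)$. Then*
$$f_1(i,j)=\min\{\alpha_j,\Delta^+\},\qquad f_2(i,j)=\min\{\beta_i,(-\Delta)^+\}.$$

### 6.2 Equilibrium and Welfare

**Proposition 3.** *There are $\bar\delta<1$ and $\bar w>0$ such that, for all $\delta\in(\bar\delta,1)$ and $w\in(0,\bar w)$, the market in Table 1 has an equilibrium and the following statements hold.*

(a) **Cycle.** *In every equilibrium, after a first sale by firm 1, 2, or 3, the only firm with positive value is firm 2, 3, or 1, respectively.*

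(b) **Standoff.** *In every equilibrium, no firm ever sells. Thus $W=w$, whereas $W^*\ge6\delta^8$.*

(c) **Fewer firms.** *If any one firm is removed, every equilibrium has $W\ge6\delta^{16}-w/2$.*

*Moreover, $\rho_n=0$ for every $n\ge3$.*

Firm 2 holds firm 1 back, firm 3 holds firm 2 back, and firm 1 holds firm 3 back. A first sale by firm 1 halves the prize that firm 3 is competing for, which releases firm 2. A first sale by firm 2 takes firm 1 out of contention, which releases firm 3. A first sale by firm 3 does the same to firm 2 and releases firm 1. Each firm would have to give up $w$ to attract the first buyer and would receive nothing in return.

## 7. Discussion and Conclusion

### 7.1 Summary of Key Findings

Propositions 1–3 determine the worst case for every number of learning firms:
$$\rho_1=1,\qquad \rho_2\approx0.7702,\qquad \rho_n=0\quad(n\ge3).$$
The same values result if the best equilibrium of each market is selected, because the examples apply to every equilibrium.

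### 7.2 Implications for Strategy and Policy

In a duopoly, a small start-up gap implies a small welfare loss, and the outside option never keeps the market when a better technology exists. Neither conclusion holds with three firms. Efficiency findings from duopoly models therefore need separate justification before they are applied to less concentrated industries.

### 7.3 Scope and Future Research

The results are worst-case statements and do not indicate how common standoffs are. We have not determined the lowest discount factor at which one can occur. The model also excludes price floors, exit, and forgetting, and Appendix A allows only slight differentiation. The results thus do not conflict with the duopoly computations of Besanko et al. (2019). The worst case for three firms with no outside option remains open.

## References

Ahunbay MŞ, Vetta A (2020) The price of anarchy of two-buyer sequential multiunit auctions. arXiv:2007.10131.

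Arthur WB (1989) Competing technologies, increasing returns, and lock-in by historical events. *Econom. J.* 99:116–131.

Bergemann D, Välimäki J (1996) Learning and strategic pricing. *Econometrica* 64:1125–1149.

Bergemann D, Välimäki J (2006) Dynamic price competition. *J. Econom. Theory* 127:232–263.

Besanko D, Doraszelski U, Kryukov Y (2019) How efficient is dynamic competition? The case of price as investment. *Amer. Econom. Rev.* 109:3339–3364.

Besanko D, Doraszelski U, Kryukov Y, Satterthwaite M (2010) Learning-by-doing, organizational forgetting, and industry dynamics. *Econometrica* 78:453–508.

Cabral LMB, Riordan MH (1994) The learning curve, market dominance, and predatory pricing. *Econometrica* 62:1115–1140.

Crandall MG, Majda A (1980) Monotone difference approximations for scalar conservation laws. *Math. Comp.* 34:1–21.

Deng S, Jia D, Leccese M, Sweeting A (2026) Dynamic seller competition when buyers have bargaining power. Working paper.

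Farrell J, Klemperer P (2007) Coordination and lock-in: Competition with switching costs and network effects. *Handbook of Industrial Organization*, Vol. 3, Chap. 31.

Feldman M, Lucier B, Syrgkanis V (2013) Limits of efficiency in sequential auctions. arXiv:1309.2529.

Gale IL, Stegeman M (2001) Sequential auctions of endogenously valued objects. *Games Econom. Behav.* 36:74–103.

Hagiu A, Wright J (2023) Data-enabled learning, network effects, and competitive advantage. *RAND J. Econom.* 54:638–667.

Jehiel P, Moldovanu B (1995) Negative externalities may cause delay in negotiation. *Econometrica* 63:1321–1335.

Katz ML, Shapiro C (1986) Technology adoption in the presence of network externalities. *J. Political Econom.* 94:822–841.

Kilgour DM, Brams SJ (1997) The truel. *Math. Magazine* 70:315–326.

Liebowitz SJ, Margolis SE (1994) Network externality: An uncommon tragedy. *J. Econom. Perspect.* 8(2):133–150.

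Paes Leme R, Syrgkanis V, Tardos É (2012) Sequential auctions and externalities. *Proc. ACM-SIAM Sympos. Discrete Algorithms*.

Sweeting A, Jia D, Hui S, Yao X (2022) Dynamic price competition, learning-by-doing, and strategic buyers. *Amer. Econom. Rev.* 112:1311–1333.

## Appendix A. Extension: Perturbed Curves and Product Differentiation

Suppose buyers have mean-zero logit taste shocks of scale $\sigma>0$, so that $\lambda_l$ is proportional to $\exp(p_l/(\varepsilon\sigma))$. For $\sigma>0$, we consider all stationary Markov perfect equilibria with pure bids and impose no restriction on bids. The case $\sigma=0$ is the baseline model.

**Proposition 4.** *Fix $\delta$ and $w$ as in Proposition 3. For every $\gamma>0$ there is $\kappa>0$ with the following property. Suppose $0\le\sigma\le\kappa$ and each of the numbers $r_k(0),\dots,r_k(m_k)$ in Table 1 changes by at most $\kappa$. Then every equilibrium has $\lambda_0\ge1-\gamma$ at the initial state and welfare at most $w+\gamma$.*

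The standoff therefore does not depend on flat stretches of the learning curves, their common endpoint, or the treatment of ties.

## Appendix B. Proofs of Statements

**Proof of Lemma 1.**

*Part (a).* Any solution is nonnegative, and a firm has positive value exactly when its reservation bid is strictly highest. So at most one firm does.

Use backward induction on $\sum_kx_k$. At $x$, put $B_l^\circ=\varepsilon r_l(x_l)$ for mature firms and $B_l^\circ=B_l$ for all other options. These numbers depend only on values at later states.

If $v_k(x)>0$, then $B_l=B_l^\circ$ for all $l\ne k$. Equation (1) gives $v_k(x)=B_k^\circ-\max_{l\ne k}B_l^\circ$ if $k$ is immature, and this amount divided by $\varepsilon$ if $k$ is mature. Hence $B_k^\circ$ is strictly highest. If all values at $x$ are zero, then $B=B^\circ$ and no firm's $B_k^\circ$ is strictly highest. Thus $B^\circ$ determines $v(x)$, and the values just described solve (1) at $x$.

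*Part (b).* The map $T$ is continuous. Apply Brouwer's theorem and part (a).

*Part (c).* For $v\in\mathcal C$, we have $\max_{l\ne k}B_l\ge\varepsilon R_k$, and $R_k$ does not depend on $x_k$. Hence
$$(Tv)_k\le\big(\varepsilon(r_k-R_k)+\delta(y_k(x_k+1)-R_k)^+\big)^+=(y_k-R_k)^+.$$
The equality uses $y_k=\varepsilon r_k+\delta y_k(x_k+1)$ and $r_k\le y_k(x_k+1)$. ∎

**Proof of Lemma 2.**

*Existence.* We first note that
$$\delta v_j(x^l)\le v_j(x)\quad\text{for every firm }j\text{ and option }l\ne j\text{ with }B_l\ge B_0. \tag{3}$$
This is clear if $l=0$ or $v_j(x^l)=0$. Otherwise $v_l(x^l)=0$, so $\varepsilon r_l=B_l\ge\varepsilon w$ and (M) applies.

At each state, select an option $k$ with a highest reservation bid. Every firm $j\ne k$ bids $B_j$. If $k$ is a firm, it bids $\max_{l\ne k}B_l$. The buyer breaks ties in favor of $k$.

The firms not selected have $v_j(x)=0$ and, by (3), zero continuation value. These strategies therefore generate the values $v$. A one-period deviation that wins earns at most $v_j(x)$ by (1). One that loses earns at most $v_j(x)$ by (3). The one-shot deviation principle shows that this is an equilibrium.

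*Uniqueness.* Let $(\tilde v,p,\lambda)$ satisfy (E1)–(E4), with reservation bids $\tilde B$. Assume inductively that $\tilde v=v$ at all states after $x$.

*Step 1: if $\lambda_l>0$ and $x^l\ne x$, then $v_k(x^l)=0$ for all $k\ne l$.* Suppose $v_k(x^l)>0$. Then $v_l(x^l)=0$, and (E3)–(E4) give $\varepsilon w\le p\le B_l=\varepsilon r_l$. By (M), $v_k(x)\ge v_k(x^l)>0$, so (1) gives $v_k(x)\le B_k-B_l$. By (E2), $\tilde v_k(x)\ge\tilde B_k-B_l$. Subtracting,
$$\tilde v_k(x)-v_k(x)\ge\tilde B_k-B_k .$$
The right side is zero if $k$ is immature and $\delta(\tilde v_k(x)-v_k(x))$ if $k$ is mature. In both cases $\tilde v_k(x)\ge v_k(x)$, and hence $\pi_k(l)<\tilde v_k(x)$.

The same argument covers every other chosen rival whose sale changes the state and leaves $k$ a positive value. The remaining chosen options other than $k$ give it $0$ or $\delta\tilde v_k(x)$. Also $\pi_k(k)\le\tilde v_k(x)$ by (E2). This contradicts (E1).

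*Step 2: $\tilde v$ satisfies (1) at $x$.* By Step 1, each chosen option $l\ne k$ gives firm $k$ either $0$ or $\delta\tilde v_k(x)$. If $\tilde v_k(x)>0$, then (E1)–(E2) force $\lambda_k=1$ and $\tilde v_k(x)=\tilde B_k-p$. All other firms then have value zero, so $\tilde B_l\le p$ by (E2). Condition (E4) gives $p=\max_{l\ne k}\tilde B_l$.

If instead all values are zero, then $\tilde B_k\le p\le\max_{l\ne k}\tilde B_l$ for every firm $k$. In both cases (1) holds at $x$, and by (E3) only highest reservation bids are chosen. The proof of Lemma 1(a) now gives $\tilde v(x)=v(x)$. ∎

**Proof of Proposition 1.** Drop the firm index from $r$ and $y$. Define $v_k(x)=(y(x_k)-R_k(x))^+$ if firm $k$ has strictly more experience than every other firm, and $v_k(x)=0$ otherwise.

A firm that trails can at best draw level with one sale. Its reservation bid is therefore $\varepsilon r(x_l)$, which is at most that of a leader. If there is a unique leader, (1) follows from the identity in the proof of Lemma 1(c). If there are several, their reservation bids are equal and all values are zero, as (1) requires. Condition (M) is immediate, so Lemma 2 applies.

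If $r$ is constant, the buyer chooses an option with the highest surplus. Otherwise, at the initial state,
$$B_k=\varepsilon r(0)+\delta(y(1)-R_k)^+,\qquad w\le R_k\le\max\{w,r(0)\}.$$
If $r(0)\ge w$, then $y(0)>w$ and $B_k>B_0$. If $r(0)<w$, then $B_k-B_0=\max\{\varepsilon(r(0)-w),\,y(0)-w\}$. So $B_k-B_0$ always has the sign of $y(0)-w$.

When $y(0)\ge w$, we have $y(1)>R_k$, so the first seller has positive value from then on and sells forever. Thus $W=\max\{w,y(0)\}$. ∎

**Proof of Lemma 3.**

*Part (a).* If $v\in\mathcal C$ has the stated monotonicity, then $B_k$ is nondecreasing in own experience and nonincreasing in the rival's. Hence $Tv$ has the same monotonicity. Apply Lemma 1(b).

*Part (b).* Suppose firm 1 is immature and has a highest reservation bid at $x$. Suppose also that $v_1(x^1)=0$. Then $\max\{B_0,B_2(x)\}\le\varepsilon r_1(x_1)$. By part (a), the same bound holds for $\max\{B_0,B_2\}$ after any further sales by firm 1. Iterating (1) along these states gives
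$$v_1(x^1)\ge y_1(x_1+1)-r_1(x_1)>0,$$
a contradiction. Thus $v_1(x^1)>0$, and by part (a) firm 1 makes every later sale.

Choosing an immature firm $l$ at the initial state therefore yields welfare $y_l(0)$. Choosing any other option yields $\varepsilon y_l(0)+\delta W$. Solving for $W$ gives the weighted average. ∎

**Proof of Lemma 4.** Since $z_t=y\delta^{-t}+L(\delta^{-t}-1)$, the function $J$ is decreasing, $\varphi$ is nondecreasing, and
$$\varepsilon\le\varphi\le1,\qquad J\Big(\frac{y+\varepsilon L}{\delta}\Big)=\frac{\varphi(y)-\varepsilon}{y}. \tag{4}$$

Consider the $v\in\mathcal C$ that satisfy (2) wherever $y_1>0$. This set is compact and convex, and it contains $(0,(y_2-r_1^+)^+)$. By Lemma 1, it suffices to show that $T$ preserves (2).

Fix such a $v$ and a state with $y_1>0$. Both successor states also have $y_1>0$. If $y_2\le0$, then $G\ge y_1$, and (2) follows from $Tv\in\mathcal C$. So assume $y_2>0$.

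Let $y_k'$ be the value of $y_k$ after a sale by $k$, so that $\delta y_k'=y_k-\varepsilon r_k$. Write
$$\varphi=\varphi(y_1),\qquad\varphi'=\varphi(y_1'),\qquad M=\min\{-G,\ y_2-r_1^+\}.$$

*Step 1: a lower bound on $B_2$.* Direct substitution gives $-\delta G(x^2)=y_1-G-\varphi r_2$. Applying (2) at $x^2$ yields
$$B_2\ge\min\{y_1-G-(\varphi-\varepsilon)r_2,\ \ y_2-\delta r_1^+\}. \tag{5}$$
Because $r_2\le y_2$ and $y_1-\varphi y_2=\varepsilon G$, the first entry is at least $-\delta G+\varepsilon y_2$. Hence
$$B_2-\varepsilon r_1^+\ge\min\{-\delta G+\varepsilon(y_2-r_1^+),\ y_2-r_1^+\}\ge M. \tag{6}$$

*Step 2: $B_2-B_1\ge M$.* If $v_1(x^1)=0$, then $B_1=\varepsilon r_1$ and (6) suffices. Otherwise, the profit cap and (2) at $x^1$ give
$$B_1\le y_1-\delta r_2^+,\qquad B_1\le\varepsilon r_1+\delta G(x^1). \tag{7}$$
We show that $B_1-B_2\le G$. This follows from the first bound in (7) if $B_2\ge y_1-G-\delta r_2^+$.

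Suppose instead that $B_2<y_1-G-\delta r_2^+$. Since $0\le\varphi-\varepsilon\le\delta$, the first entry in (5) then exceeds $B_2$. Therefore
$$y_2-\delta r_1^+\le B_2<y_1-G. \tag{8}$$
Let $\ell=(-r_1)^+\le L$. The second bound in (7) and the first in (8) give
$$B_1-B_2\le G+\delta\ell-\frac{y_2}{\varepsilon}\,(\delta\varphi'+\varepsilon-\varphi). \tag{9}$$

If $\ell=0$, then $\delta\varphi'+\varepsilon-\varphi\ge\varepsilon(1-\varphi)\ge0$, as required.

If $\ell>0$, then (8) gives $y_2<y_1-G$, which rearranges to $(\varphi-\varepsilon)y_2>\delta y_1$. Also $\delta y_1'=y_1+\varepsilon\ell\le y_1+\varepsilon L$, so (4) gives
$$\delta\varphi'=(y_1+\varepsilon\ell)J(y_1')\ge(\varphi-\varepsilon)\Big(1+\frac{\varepsilon\ell}{y_1}\Big).$$
The term subtracted in (9) is thus at least $(\varphi-\varepsilon)y_2\ell/y_1\ge\delta\ell$, as required.

*Step 3: conclusion.* By (6) and Step 2, $(Tv)_2\ge\min\{B_2,B_2-B_1\}\ge M$. Moreover, $r_1^+-y_2\le y_1-\varphi y_2=\varepsilon G$, so
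$$(Tv)_1\le(B_1-B_2)^+\le(-M)^+\le G^+. \qquad∎$$

**Proof of Proposition 2.**

*Part (a).* Normalize as in Lemma 4. For $L>0$,
$$\ln\Big(1+\frac L{z_t}\Big)-\ln\Big(1+\frac L{z_{t+1}}\Big)=\ln\Big(1+\frac{\varepsilon L}{z_t}\Big). \tag{10}$$
Summing and using $\ln(1+u)\le u$ gives $\ln(1+L/y)\le LJ(y)$. Together with (4), this yields
$$y\le1/J(y)\le\Lambda(y).$$
For $L=0$, both inequalities are equalities.

The function $\Lambda$ is increasing. By Lemma 3(b), it suffices to show that each option $l$ chosen at the initial state has $y_l\ge0$ and $\max\{0,y_1,y_2\}\le\Lambda(y_l)$. The profit cap gives $B_k\le\max\{\varepsilon r_k,y_k\}$. Hence $B_k\ge0$ implies $y_k\ge0$, and $B_k>0$ implies $y_k>0$.

Suppose first that $B_1,B_2\le0$, so $v_1=v_2=0$. By Lemma 3(a), $B_1$ remains nonpositive after any number of sales by firm 2. Iterating (1) gives $v_2\ge y_2$, so $y_2\le0$. Likewise $y_1\le0$. Every chosen option therefore has $y_l=0$, and the claim holds.

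Otherwise the chosen option is a firm, say firm 1, with $B_1>0$ and $B_1\ge B_2$. Then $y_1>0$ and $v_2=0$. If $y_2>1/J(y_1)$, we would have $G<0$ and $y_2>y_1\ge r_1^+$, so Lemma 4 would give $v_2>0$. Thus $\max\{y_1,y_2\}\le1/J(y_1)\le\Lambda(y_1)$.

Finally, the logarithmic mean is at most the arithmetic mean, so $\Lambda(g)\le g+L/2$.

*Part (b).* Rescale so that $L=1$, and measure surplus net of $w$. Choose $A>g'$ so large that
$$g'\big[1/A+\ln(1+1/g)\big]<1. \tag{11}$$
Firm 1 has net surplus $-1$ for $m_1$ sales and $A$ thereafter. Firm 2 has net surplus $0$ for $m_2$ sales and $A$ thereafter. Then
$$y_1(i)=(A+1)\delta^{m_1-i}-1,\qquad y_2(j)=A\delta^{m_2-j}.$$
Let $\delta\to1$, and choose $m_1,m_2$ so that $y_1(0)\to g$ and $y_2(0)\to g'$. We may assume $y_1(0)>0$. Define
$$H(i)=\frac1A+\Big(1+\frac{\varepsilon}{y_2(0)}\Big)\sum_{t=i}^{m_1-1}\frac{\varepsilon}{y_1(t)},\qquad \Gamma(i,j)=\frac{y_1(i)\,[1-y_2(j)H(i)]}{\varepsilon}.$$
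We show by backward induction that, at every state other than $(m_1,m_2)$,
$$v_1\ge\min\{y_1,\Gamma\},\qquad v_2\le(-\Gamma)^+. \tag{12}$$

If only firm 1 is mature, then $v_2=0$ and $v_1=A=y_1$. If $\Gamma\le-y_2$, then (12) follows from the profit cap. This covers the states where only firm 2 is mature, because there $H(i)\ge1/A+\varepsilon/y_1(i)$.

Now suppose neither firm is mature and $\Gamma>-y_2$. Using $\delta y_2(j+1)=y_2$ and $\delta y_1(i+1)=y_1+\varepsilon$, we obtain
$$\delta\Gamma(x^2)=\Gamma-y_1,\qquad \delta\Gamma(x^1)=\Big(1+\frac\varepsilon{y_1}\Big)\Big(\Gamma+y_2+\frac{\varepsilon y_2}{y_2(0)}\Big)\ge\Gamma+y_2+\varepsilon .$$
The induction hypothesis and the profit cap give
$$B_1\ge\min\{y_1,\Gamma+y_2\},\qquad 0\le B_2\le\min\{(y_1-\Gamma)^+,\,y_2\}.$$
Hence $B_1-B_2\ge\min\{y_1,\Gamma\}$. Since $B_2\ge B_0=0$, this proves (12).

Identity (10) applies with $z_t=y_1(t)$ for $t\le m_1$. Combined with $\ln(1+u)\ge u/(1+u)$, it gives
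$$\sum_{t<m_1}\frac{\varepsilon}{y_1(t)}\le\Big(1+\frac{\varepsilon}{y_1(0)}\Big)\ln\Big(1+\frac1{y_1(0)}\Big).$$
By (11), $\Gamma(0,0)>0$ for $\delta$ near 1. Then $v_1(0,0)>0$, and firm 1 sells forever in every equilibrium. Net welfare is $y_1(0)\to g$, while the net first best is $y_2(0)\to g'$.

*Part (c).* Let $g=W-w$. If $g=0$ or $L=0$, part (a) gives $W=W^*$. Otherwise put $s=\ln(1+L/g)$. Since $L\le w$ and $g\le\Lambda(g)$,
$$\frac W{W^*}\ge\frac{w+g}{w+\Lambda(g)}\ge\frac{L+g}{L+\Lambda(g)}=\frac{s}{(1+s)(1-e^{-s})}.$$
By part (b), this bound is approached for every $s>0$. It is smallest at the positive root of $e^s=1+s+s^2$, which is $s\approx1.793$. ∎

**Proof of Lemma 5.** The formulas agree with the boundary values. By induction,
$$f_1(i-1,j)=\min\{\alpha_j,(\Delta+\beta_i)^+\},\qquad f_2(i,j-1)=\min\{\beta_i,(\alpha_j-\Delta)^+\}.$$
Their difference is $\alpha_j$ if $\Delta\ge\alpha_j$, and $\Delta$ if $0\le\Delta\le\alpha_j$. The case $\Delta<0$ is symmetric. ∎

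**Proof of Proposition 3.** Take $0<w<5$. Index states by the numbers of sales remaining until maturity,
$$(a,s,t)=(8-x_1,\ 16-x_2,\ 42-x_3).$$
Firm 1 has surplus zero when $a\ge1$, firm 2 when $s\ge12$, and firm 3 when $t\ge40$. Let $v$ solve (1). All limits are taken as $(\delta,w)\to(1,0)$. The state space is fixed and finite, so strict inequalities between limits hold throughout some neighborhood, which defines $\bar\delta$ and $\bar w$.

*Step 1: some firm is mature.* The profit cap gives value zero to every rival of a mature firm. By (1), a mature firm $k$ has value $6-R_k$. Condition (M) holds at these states.

*Step 2: an auxiliary duopoly.* Let firm 1, with $a$ sales remaining, face a single rival whose surplus is 5 for $q\le39$ more sales and 6 thereafter. Let the outside option be $\omega\in\{w,5\}$, and call the values $u_1^\omega(a,q)$ and $u_2^\omega(a,q)$. As in Step 1, for $a,q\ge1$,
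$$u_1^\omega(0,q)=1,\qquad u_2^\omega(a,0)=6-\omega,\qquad u_1^\omega(a,0)=u_2^\omega(0,q)=0.$$
At states with $a,q\ge1$, equation (1) converges to the recursion of Lemma 5.

For $\omega=5$, that lemma gives $u_1^5(a,q)\to1$ whenever $q>a$. At most one firm has positive value, so near the limit we have exactly
$$u_2^5(a,11)=u_2^5(a,39)=0\quad\text{for all }a\le8. \tag{13}$$
For $\omega=w$, it gives
$$u_2^w(a,q)\to\min\{6,(6a-q)^+\}. \tag{14}$$

*Step 3: firms 2 and 3 both have surplus 5.* For $a\ge1$, $1\le s\le11$, and $1\le t\le39$, we claim that
$$v_1=u_1^5(a,\min\{s,t\}),\qquad v_2=u_2^5(a,s)\,\mathbf 1\{s<t\},\qquad v_3=u_2^5(a,t)\,\mathbf 1\{t<s\}.$$
These formulas agree with Step 1 when exactly one of $a,s,t$ is zero. We proceed by induction on $a+s+t$.

If $s<t$, then $B_3=5\varepsilon\le B_2$. Firm 3 has value zero and acts as an outside option with surplus 5, so (1) is the auxiliary recursion. The case $t<s$ is symmetric. If $s=t$, then $B_2=B_3=5\varepsilon+\delta u_2^5(a,s-1)$. Both firms have value zero, and firm 1 faces the same highest rival bid as in the auxiliary duopoly.

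This proves the claim. The formulas and Lemma 3(a) give (M) at these states.

*Step 4: exactly one of firms 2 and 3 has surplus zero.* By Steps 1 and 3 and equation (13), $v_2(a,11,t)=0$ for all $t\le39$. Induction on $s$ gives $B_2=0<B_0$ and $v_2=0$ for $s\ge12$ and $t\le39$. Firm 2 therefore drops out of (1), and
$$(v_1,v_2,v_3)=\big(u_1^w(a,t),\,0,\,u_2^w(a,t)\big)\quad\text{for }s\ge12,\ t\le39 .$$
In the same way,
$$(v_1,v_2,v_3)=\big(u_1^w(a,s),\,u_2^w(a,s),\,0\big)\quad\text{for }s\le11,\ t\ge40 .$$
Condition (M) does not restrict sales by firms with surplus zero. It holds at these states by Lemma 3(a), and it is vacuous at the remaining states, where every firm has surplus zero. Lemma 2 therefore applies: an equilibrium exists, and every equilibrium has values $v$.

*Step 5: all firms have surplus zero.* Reindex states as $(a,b,c)$ with $b=s-11$ and $c=t-39$. The initial state is $(8,5,3)$. Let hats denote limits. By Steps 1 and 4 and equation (14), for $a,b,c\ge1$,
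$$\hat v_1(0,b,c)=6,\qquad \hat v_2(a,0,c)=\min\{6,(6a-11)^+\},\qquad \hat v_3(a,b,0)=\min\{6,(6a-39)^+\}.$$
By backward induction, the limits at $(a,b,c)$ exist and satisfy (1) with $\hat B_0=0$ and $\hat B_k(x)=\hat v_k(x^k)$.

For $a\le6$, firm 3's boundary value is zero, so $\hat B_3=0$. Apply Lemma 5 to firms 1 and 2 at fixed $c$. Here $\alpha_b=6$ and $(\beta_1,\dots,\beta_6)=(0,1,6,6,6,6)$, which sums to 25. Thus
$$\hat v_1(6,b,c)=\min\{6,(6b-25)^+\},$$
which equals $0$ for $b\le4$ and $5$ for $b=5$.

For $a\in\{7,8\}$ and $b\le4$, it follows that $\hat B_1=0$. Apply Lemma 5 to firms 2 and 3 at fixed $a$. Firm 2's boundary value is 6. Firm 3's is 3 when $a=7$ and 6 when $a=8$. For $c\le3$, we obtain
$$\hat v_2(7,4,c)=(6c-12)^+,\qquad \hat v_2(8,4,c)=0,\qquad \hat v_3(8,4,c)=6 .$$

The remaining states before the initial one are computed in order in Table 2.

**Table 2. Limiting Reservation Bids and Values**

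| State $(a,b,c)$ | $\hat B_1$ | $\hat B_2$ | $\hat B_3$ | Positive value |
|---|---|---|---|---|
| $(7,5,1)$ | 5 | 0 | 3 | $\hat v_1=2$ |
| $(7,5,2)$ | 5 | 0 | 0 | $\hat v_1=5$ |
| $(7,5,3)$ | 5 | 6 | 0 | $\hat v_2=1$ |
| $(8,5,1)$ | 2 | 0 | 6 | $\hat v_3=4$ |
| $(8,5,2)$ | 5 | 0 | 4 | $\hat v_1=1$ |

*Step 6: the initial state.* Near the limit,
$$v_2(7,5,3)>0,\qquad v_3(8,4,3)>0,\qquad v_1(8,5,2)>0 .$$
With Lemma 1(a), this proves part (a). It also shows that $v_1(7,5,3)$, $v_2(8,4,3)$, and $v_3(8,5,2)$ are exactly zero. At the initial state, therefore,
$$B_1=B_2=B_3=0<\varepsilon w=B_0 .$$
By Lemma 2, the buyer takes the outside option, and the state never changes. Since $W^*\ge y_1(0)=6\delta^8$, part (b) follows.

Any pair of firms includes firm 1 or firm 2, so it has $W^*\ge6\delta^{16}$ and $L=w$. Proposition 2(a) gives part (c).

Letting $w\to0$ in part (b) gives $\rho_3=0$. For $n>3$, add firms with surplus identically zero. They have value zero and reservation bid $0<B_0$, so they affect neither (1) nor (M). ∎

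**Proof of Proposition 4.** Take any sequence of perturbed markets with $\kappa\to0$ and an equilibrium of each. We show that a subsequence of $(v,p,\lambda)$ converges to a solution of (E1)–(E4) for the market in Table 1. If $\sigma=0$ along a subsequence, this holds because the variables are bounded and the conditions are preserved under limits.

Otherwise put $\tau=\varepsilon\sigma>0$. Since $\lambda_l\le e^{-(p-p_l)/\tau}$, we have
$$0\le\lambda_l(p-p_l)\le\tau. \tag{15}$$
Values are nonnegative because a firm can price at cost. They are uniformly bounded above by (15) and $p\ge B_0$.

Let $C_k\ge0$ be firm $k$'s discounted continuation value conditional on losing the sale. Under logit demand, $C_k$ does not depend on $p_k$. The firm maximizes $\lambda_k(B_k-p_k)+(1-\lambda_k)C_k$, and its first-order condition is
$$B_k-C_k-p_k=\frac{\tau}{1-\lambda_k}. \tag{16}$$
In particular $p_k\le B_k$, so $p$ is bounded. Pass to a convergent subsequence.

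In the limit, (15) gives (E1) and (E3). A bid exceeding $p$ by any fixed amount wins with probability tending to one, which gives (E2). If the upper bound in (E4) failed for firm $k$, its bid would eventually equal $p$ and exceed all others by a fixed margin. Then $\tau/(1-\lambda_k)\to\infty$, contradicting (16).

By Lemma 2 and the proof of Proposition 3, every such limit has $\lambda_0=1$ at the initial state. Hence $\lambda_0\to1$ along the whole sequence. Because $\delta$ is fixed and taste shocks add only $O(\sigma)$ per period, welfare converges to $w$. The sequence was arbitrary, so the statement follows. ∎
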